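\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cFZ}{c_{\mathrm{FZ}}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Stability for the $L^p$ Sobolev inequality: the sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for a range of exponents in every large dimension $n$, the best constant in the stability inequality of Figalli and Zhang,
\[ \|\nabla u\|_p^p-S\|u\|_{\frac{np}{n-p}}^p\geq \cFZ(n,p)\inf_{v\in\M}\|\nabla(u-v)\|_p^p, \]
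where $\M$ is the set of Sobolev optimizers. For $n\ge n_0$ and $2<p\le n-\frac1n$, the constant $\cFZ(n,p)$ equals the explicit constant $c_p$ in the sharp convexity inequality for $|\xi|^p$ if and only if $p\geq 1+\frac13(n+\sqrt{n^2+9})$. In that case there is no minimizer, in contrast with K\"onig's theorem for $p=2$. Below this threshold, $\cFZ(n,p)<c_p$ in every dimension. We also show that $\cFZ(n,p)\sim\sqrt{8p}\,2^{-p}$ whenever $p\le n-\frac1n$ is comparable to $n$.
\end{abstract}

\maketitle

\section{Introduction and main results}

For $1<p<n$, put $q=\frac{np}{n-p}$ and $p'=\frac p{p-1}$. By the work of Aubin and Talenti, the non-zero optimizers of the sharp Sobolev inequality $\|\nabla u\|_p^p\ge S\|u\|_q^p$ on $\dot W^{1,p}(\R^n)$ form the manifold
\[ \M=\{\gamma B(\lambda(\cdot-b)) : \gamma\neq0,\ \lambda>0,\ b\in\R^n\},\qquad B(x)=(1+|x|^{p'})^{-\frac{n-p}p}. \]
The stability theorems of Bianchi and Egnell \cite{BiEg} for $p=2$, and of Figalli and Zhang \cite{FiZh} for $p>2$ (following \cite{CiFuMaPr,FiNe}), say that
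\begin{equation}\label{FZ}
\cFZ(n,p):=\inf_{u\notin\M\cup\{0\}}\mathcal E(u)>0,\qquad \mathcal E(u):=\frac{\delta(u)}{\dist(u,\M)^p}.
\end{equation}
Here $u$ is real-valued, $\delta(u)=\|\nabla u\|_p^p-S\|u\|_q^p$ and $\dist(u,\M)=\inf_{v\in\M}\|\nabla(u-v)\|_p$.

The power of the distance in \eqref{FZ} is optimal, and the natural next problem is to find the constant. For $p=2$, an explicit lower bound of the correct order $1/n$ was obtained in \cite{DoEsFiFrLo}. K\"onig proved that the constant is strictly smaller than its local counterpart \cite{Ko1} and that it is attained \cite{Ko2}. He pointed out in \cite{Ko2} that for most related inequalities neither the existence of a minimizer nor the value of the constant is known. For fixed $p\ne2$, Zhou and Zou \cite{ZhZo} showed that the constant is again of order $1/n$. Exact values have recently been found for fractional inequalities on the line \cite{PeWeWu,Line}. To our knowledge, $\cFZ(n,p)$ has not been determined for any pair $(n,p)$.

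In this paper \emph{we compute $\cFZ(n,p)$ for roughly the upper third of the exponents, in all large dimensions}, and we locate the exact exponent at which our formula starts to hold.

\subsection{Folds vs.\ translations}
For $p>2$, let $a=a_p>1$ be the root of $a^{p-1}=(p-1)a+p-2$. The best constant in the convexity inequality
\begin{equation}\label{convex}
|\xi+\eta|^p\ge|\xi|^p+p|\xi|^{p-2}\xi\cdot\eta+c_p|\eta|^p\qquad(\xi,\eta\in\R^n)
\end{equation}
is
\[ c_p=(p-1)(1+a)^{2-p}<1, \]
and equality holds for $\xi+\eta=-a\xi$; see \cite{FrSe} and \cite[Lemma 2.1]{YeZh}. Yessirkegenov and Zhangirbayev \cite{YeZh} proved that $c_p$ is the optimal limiting value of $\mathcal E$ along sequences that approach $\M$. Their test functions are \emph{folds}: the gradient equals $-a\nabla B$ on a thin shell and $\nabla B$ elsewhere. They also noted that two distant bubbles give $\cFZ<c_p$ when $n>2p\log 2/c_p$, a bound that is exponentially large in $p$.

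Whether $\cFZ=c_p$ is decided by lower-order terms. Fold $B$ on a ball of small radius $R$ around its maximum. The $L^q$ norm then lowers the numerator of $\mathcal E$ by about $R^{n+2p'}$. But $B$ is not the closest bubble. For large $p$, a translation by $\beta$ gains about $\beta^2R^{n+p'-2}$ on the fold and costs about $\beta^p$ elsewhere, so the denominator drops by about $R^{(n+p'-2)p/(p-2)}$. The two effects have the same order when $2n=3(p-p')$, that is, when $p$ equals
\[ p_n:=1+\frac{n+\sqrt{n^2+9}}3 . \]
We will show that, in large dimensions, this competition decides the global problem.

\subsection{Main results}
Our first result holds in every dimension.

\begin{theorem}\label{thm strict}
Let $n\ge3$ and $2<p<n$. Then $\cFZ(n,p)\le c_p$. The inequality is strict if $p<p_n$, and in particular whenever $n\in\{3,4\}$. For each $n$, it is also strict if $p$ is sufficiently close to $n$.
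\end{theorem}

The non-strict bound is due to \cite{YeZh}. Our main result is the converse of the strict one.

\begin{theorem}\label{thm sharp}
There is an absolute constant $n_0$ such that, for $n\ge n_0$ and $p_n\le p\le n-\frac1n$,
\[ \|\nabla u\|_p^p-S\|u\|_q^p>c_p\dist(u,\M)^p\qquad\text{for all }u\in\dot W^{1,p}(\R^n)\setminus(\M\cup\{0\}). \]
Hence $\cFZ(n,p)=(p-1)(1+a_p)^{2-p}$, and the infimum in \eqref{FZ} is not attained.
\end{theorem}

By Theorem \ref{thm strict}, the endpoint $p_n$ is exact, and some neighborhood of $p=n$ has to be excluded. Below $p_n$ the formula remains true asymptotically.

\begin{theorem}\label{thm asymp}
For every $N_0\ge2$, uniformly for $\frac n{N_0}\le p\le n-\frac1n$ as $n\to\infty$,
\[ \cFZ(n,p)=(1+o(1))\,c_p=(1+o(1))\sqrt{8p}\;2^{-p}. \]
\end{theorem}

We now outline the proof of Theorem \ref{thm sharp}. The difficulty is that no fraction of the term $c_p|\eta|^p$ in \eqref{convex} may be spent. The energy that is left has two wells and vanishes on folds, so it cannot control the $L^q$ norm by itself. We first prove a coarse estimate with a dimension-free constant. Together with Ekeland's principle, it confines any counterexample to a very small neighborhood of $\M$. There we show that the two-well energy controls the $L^q$ term up to one error, caused by the folded region near the center of the bubble. Finally we average the distance over a sphere of translated bubbles. On the folded region near the center, the integrand is strictly superharmonic in the translation parameter. For $p\ge p_n$ the resulting gain exceeds the error.

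The scheme of a spectral gap followed by a local-to-global step goes back to \cite{BiEg}, and its quantitative form to \cite{DoEsFiFrLo,ZhZo}. The two probability measures of Section \ref{sec prelim}, and the idea of testing against a dual vector field, also appear in \cite{ZhZo}, where the constants depend on $p$. The linearized operator was analyzed in \cite{FiNe,Zh}. We choose the reference bubble by a pairing, as in \cite{DoEsFiFrLo,Ko2}.

We have not computed $n_0$. We also leave open the dimensions $5\le n<n_0$, and the existence of minimizers when $\cFZ<c_p$.

\section{Preliminaries}\label{sec prelim}

We write $r=|x|$, $e=x/r$, $s=\log r$, and $\diff\theta$ for the normalized measure on $\mathbb S^{n-1}$. Set
\[ y=\frac{r^{p'}}{1+r^{p'}},\qquad z=1-y,\qquad N=\frac np,\qquad m=\frac{n-p}{p-1},\qquad\vartheta=\frac pq . \]
Then $qm=np'$, $B=z^{N-1}$, $\nabla B=-\frac{my}rBe$ and $-\Delta_pB=nm^{p-1}B^{q-1}$. With $\mathbb B$ the unit ball, let
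\[ I=\int B^q\diff x=|\mathbb B|\frac{\Gamma(n-N+1)\Gamma(N)}{\Gamma(n)}\le|\mathbb B|,\qquad E_0=\|\nabla B\|_p^p=nm^{p-1}I. \]
The probability measures $\diff\nu=I^{-1}B^q\diff x$ and $\diff\mu=E_0^{-1}|\nabla B|^p\diff x$ satisfy
\begin{equation}\label{measures}
\diff\mu=\frac mn r^{p'}\diff\nu=\frac{my}{nz}\diff\nu=\frac{|\mathbb B|}I\,y^{n/p'}|\nabla B|\diff r\diff\theta .
\end{equation}
Under $\nu$, the variable $y$ has density proportional to $y^{n-N-1}z^{N-1}$.

For $Bf\in\dot W^{1,p}(\R^n)$, we split $Z=Z[f]:=\nabla(Bf)/|\nabla B|$ as $Z=te+Z_\perp$, where
\[ t=-f+\frac{\partial_sf}{my},\qquad Z_\perp=\frac{\nabla_\theta f}{my}. \]
Define
\[ \rho(Z)=|e-Z|^p-1+pt,\qquad W(Z)=\rho(Z)-c_p|Z|^p,\qquad Q(Z)=(p-1)t^2+|Z_\perp|^2 . \]
By \eqref{convex}, $W\ge0$ and $W((1+a)e)=0$. We abbreviate
\[ E=\int\rho(Z)\diff\mu,\qquad\W=\int W(Z)\diff\mu,\qquad P=\|1+f\|_{L^q(\nu)}^p-1-p\int f\diff\nu . \]

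\begin{lemma}\label{lem identity}
Let $\chi=\chi(z)$ be Lipschitz. Let $\Phi(f)=f^2$, or let $\Phi$ be Lipschitz and piecewise $C^1$ with $\Phi(0)=0$. Then
\begin{equation}\label{star}
\int\chi\Phi(f)\diff\nu=\int\chi\big(\Phi(f)-f\Phi'(f)-\Phi'(f)t\big)\diff\mu+\frac{p'}n\int y\chi'(z)\Phi(f)\diff\nu .
\end{equation}
Moreover,
\begin{equation}\label{deficit}
\delta(B(1+f))=E_0(E-P),\qquad\int f^2\diff\nu+\int f^2\diff\mu\le4\int|Z|^2\diff\mu\le\frac{8E}p .
\end{equation}
\end{lemma}

\begin{proof}
Test the equation of $B$ with $B\chi\Phi(f)$. This is an integration by parts along rays. A cutoff at infinity can be removed because $f\in L^p(\mu)$ by Hardy's inequality. For $\chi=1$ we obtain $\int f\diff\nu=-\int t\diff\mu$ and $\int f^2\diff\nu+\int f^2\diff\mu=-2\int ft\diff\mu$. Also, convexity of $\xi\mapsto\xi^{p/2}$ gives
\begin{equation}\label{quadr}
\rho(Z)\ge\tfrac p2|Z|^2 .
\end{equation}
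These three facts imply \eqref{deficit}.
\end{proof}

The following conventions apply in the rest of this section, in Section \ref{sec main} and in the appendix. We fix $N_0\ge2$, put $\sigma=\frac1{100N_0}$, and assume that
\[ \tfrac n{N_0}\le p\le n-\tfrac1n\qquad\text{and $n$ is large.} \]
Positive constants $C,c$ depend only on $N_0$, and $o(1)$ refers to $n\to\infty$, uniformly in $p$ and in the functions considered. We have $m\ge n^{-2}$, $q\le n^3$ and $I\ge n^{-C}|\mathbb B|$. Hence
\begin{equation}\label{density}
\diff\nu\le n^Cr^{n-1}\diff r\diff\theta,\qquad\diff\mu\le n^Cr^{n+p'-1}\diff r\diff\theta .
\end{equation}
The equation for $a$ gives $a\to1$ and $a^p\sim2p$. Since $1+a=2\sqrt a\cosh(\frac12\log a)$, it follows that $c_p\sim\sqrt{8p}\,2^{-p}$.

We distinguish a region $G$ on which $W$ is almost quadratic, and the folded region $A$:
\[ G=\{|t|\le\sigma/p,\ |Z|\le1\},\qquad A=\{c_p|Z|^p>\tfrac12\rho(Z)\}. \]
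The same letters denote the corresponding sets of points $x$.

\begin{lemma}\label{lem pointwise}
\begin{enumerate}[(i)]
\item $\rho\ge pt-1$. Also $\rho\ge p^2t^2/8$ if $t\le1/p$, and $\rho\ge pt/8$ if $t\ge1/p$.
\item $W\ge\frac p2|Z_\perp|^2$.
\item $W\ge(1-2\sigma)\frac p2Q$ on $G$, and $\rho\ge\sigma^2/8$ off $G$.
\item $Z=2e+o(1)$ on $A$. Off $A$, one has $\rho\le2W$ and $c_p|Z|^p\le W$.
\item $c_p(1.1|Z|)^p\le o(1)W$ if $|Z|\notin[1,5]$. For fixed $\tau\in(0,1)$, one has $c_p|Z-\tau e|^p\le o(1)\rho$ if $|Z|\ge\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity, $\rho(Z)\ge\rho(te)+\frac p2|1-t|^{p-2}|Z_\perp|^2$. The convex function $t\mapsto\rho(te)$ has second derivative $p(p-1)|1-t|^{p-2}$, which is at least $p^2/4$ for $t\le1/p$. This and \eqref{quadr} give (i) and (iii).

Write $\alpha=|e-Z|$. For (ii), consider $F=W-\frac p2\xi$ as a function of $t\in\R$ and $\xi=|Z_\perp|^2\ge0$. It is coercive, and non-negative for $\xi=0$. At a minimum with $\xi>0$, the equations $\partial_\xi F=\partial_tF=0$ give $\alpha^{p-2}=1+t$ and $c_p|Z|^{p-2}=t$. Since $p\ge4$,
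\[ \xi=(1+t)^{\frac2{p-2}}-(1-t)^2\le\tfrac{2(p-1)}{p-2}t-t^2 . \]
Therefore $F=(p-1)t-t^2-(\frac p2-1)\xi\ge(\frac p2-2)t^2\ge0$.

For fixed $\tau>0$ and $\alpha\ge1+\tau/2$, we have $\rho\ge\alpha^p/2$. As $c_p^{1/p}\to\frac12$ and $|Z|\le1+\alpha$, this shows that $\alpha\le1+o(1)$ on $A$. By \eqref{quadr}, $|Z|\ge2-o(1)$ on $A$. Thus $|Z-2e|^2=2\alpha^2+2-|Z|^2=o(1)$ there. The rest of (iv) follows from the definition of $A$.

For the first part of (v), use (iv) together with \eqref{quadr} if $|Z|<1$, and together with $|Z|\le\frac54\alpha$ if $|Z|>5$. For the second part, note that $|Z-\tau e|\le\alpha+1-\tau$. If $\alpha\le1+\tau/2$, this is at most $2-\tau/2$, while $\rho\ge p\tau^2/2$. Otherwise it is at most $(2-\tau)\alpha$, while $\rho\ge\alpha^p/2$.
\end{proof}

The tangent space of $\M$ at $B$ is $B\T$, where
\[ \T=\operatorname{span}\{1,\ z-N/n,\ y^{1/p}z^{1/p'}x_j/r\ \ (1\le j\le n)\}. \]
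Orthogonality always refers to $L^2(\nu)$. We will use the spectral gap in the following dual form, in which $Q(\cdot,\cdot)$ is the bilinear form of $Q$.

\begin{lemma}\label{lem dual}
Let $g$ be bounded and, on each sphere $\{|x|=r\}$, a polynomial of degree at most $\ell$, where $1\le\ell\le n^2$. Then there is a vector field $V$ such that $\int fg\diff\nu=\int Q(Z[f],V)\diff\mu$ for all $f\perp\T$ with $Bf\in\dot W^{1,p}$, and
\[ \int Q(V)\diff\mu\le\frac{\|g\|^2_{L^2(\nu)}}{(1+40\sigma)(q-1)},\qquad|V|\le\frac{n^C\|g\|_\infty}y . \]
\end{lemma}

\begin{proof}
Let $g^\perp$ be the projection of $g$ onto $\T^\perp$. The basis of $\T$ above is orthogonal, bounded by $1$, and has norms at least $n^{-C}$. So $\|g^\perp\|_\infty\le n^C\|g\|_\infty$.

Let $\mathcal Q$ be the closed form \eqref{form}, and let $\psi$ solve $\mathcal Q(\psi,\cdot)=(g^\perp,\cdot)_{L^2(\nu)}$. Put $V=Z[\psi]$. The identity holds by construction, and the energy bound follows from Lemma \ref{lem gap}. Testing with $(\pm\psi-\|g^\perp\|_\infty)_+$ gives $\|\psi\|_\infty\le\|g^\perp\|_\infty$. By separation of variables, $\psi$ has degree at most $\ell$ on spheres. Bernstein's inequality on great circles then bounds $\nabla_\theta\psi$ and $\Delta_\theta\psi$ by $n^C\|g\|_\infty$. On each ray,
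\[ (p-1)(\partial_s^2\psi+k\,\partial_s\psi)=-\Delta_\theta\psi+mnyz\big((p-1)\psi-g^\perp\big), \]
where $k=\partial_s\log(y^{n-N-1}z^{N-1})$ satisfies $|k|\le2n$. Every $s$-interval of length $\frac1{4n}$ contains a point with $|\partial_s\psi|\le8n\|\psi\|_\infty$. Integrating the equation from that point gives $|\partial_s\psi|\le n^C\|g\|_\infty$ on the interval. The pointwise bound on $V$ follows.
\end{proof}

\section{Proof of Theorem \ref{thm strict}}

In this section $n\ge3$ is fixed. For a bounded radial set $\Sigma$, let $u_\Sigma=B(1+f)$ be the radial function that equals $B$ near infinity and has gradient $-a\nabla B$ on $\Sigma$ and $\nabla B$ elsewhere. Put $D_\Sigma=\|\nabla(u_\Sigma-B)\|_p^p$. Since $W(Z)=0$, formula \eqref{deficit} gives
\begin{equation}\label{fold}
\delta(u_\Sigma)=c_pD_\Sigma-E_0P .
\end{equation}

\begin{proposition}\label{prop folds}
\begin{enumerate}[(i)]
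\item Fix $p$ and let $\Sigma=\{r<R\}$. As $R\to0$, we have $D_\Sigma\asymp R^{n+p'}$, $P\gtrsim R^{n+2p'}$ and
\[ D_\Sigma-\dist(u_\Sigma,\M)^p\lesssim R^{(n+p')p'}+R^{(n+p'-2)\frac p{p-2}} . \]
\item Let $\Sigma=\{R<r<2R\}$ with $R$ large, and let $n'=\frac n{n-1}$. As $p\uparrow n$, we have $\lim m^{-p}D_\Sigma\asymp1$, $\lim m^{-p}E_0P\gtrsim R^{-n'}$ and
\[ \limsup m^{-p}\big(D_\Sigma-\dist(u_\Sigma,\M)^p\big)\lesssim R^{-(n')^2}, \]
with constants that depend only on $n$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm strict}]
Both error exponents in (i) exceed $n+p'$, so \eqref{fold} gives $\cFZ\le c_p$. The first one exceeds $n+2p'$ because $n+p'>p$. The second one does so exactly when $2n>3(p-p')$, that is, when $p<p_n$. In that case $\mathcal E(u_\Sigma)<c_p$ for small $R$. Finally, since $n'>1$, part (ii) gives $\limsup_{p\uparrow n}(\mathcal E(u_\Sigma)-c_p)<0$ for large fixed $R$.
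\end{proof}

\begin{proof}[Proof of Proposition \ref{prop folds}]
(i) On $\Sigma$ we have $|\nabla B|^p\asymp r^{p'}$ and $|f|\asymp R^{p'}-r^{p'}$, and $f=0$ elsewhere. Also $(\int|f|\diff\nu)^2\le\nu(\Sigma)\int f^2\diff\nu$. So Taylor's formula gives $P\asymp\int f^2\diff\nu\asymp R^{n+2p'}$.

For the distance it suffices to consider $v=\gamma B(\lambda(\cdot-b))$ with $\|\nabla(v-B)\|_p\le2D_\Sigma^{1/p}$. Then $\varpi:=|\gamma-1|+|\lambda-1|+|b|$ tends to zero (see, e.g., \cite[Lemma 2.3]{YeZh}). The $n+2$ parameter derivatives of $\nabla v$ at $v=B$ are linearly independent on $\{1<r<2\}$. Hence $\|\nabla(v-B)\|_{L^p(1<r<2)}\gtrsim\varpi$, and in particular $\varpi=o(R)$. By convexity,
\begin{equation}\label{tangent}
\int_\Sigma|\nabla(u_\Sigma-v)|^p\diff x\ge D_\Sigma+p(1+a)^{p-1}\int_\Sigma|\nabla B|^{p-2}\nabla B\cdot\nabla(v-B)\diff x .
\end{equation}
The last integral is even in $b$, and at $b=0$ it is $O(\varpi R^{n+p'})$. Its second derivatives in $b$ are $O(R^{n+p'-2})$ for $|b|\le R$, since $|\nabla B|^{p-1}\lesssim R$ and $|D^3v|\lesssim|x-b|^{p'-3}$. Thus
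\[ \|\nabla(u_\Sigma-v)\|_p^p\ge D_\Sigma+c\varpi^p-C\varpi R^{n+p'}-C\varpi^2R^{n+p'-2}. \]
Minimizing over $\varpi$ proves (i).

(ii) As $p\uparrow n$, the field $m^{-1}\nabla B$ converges locally uniformly to $X=-r^{n'-1}(1+r^{n'})^{-1}e$, which gives the first claim. The measure $\nu$ converges in total variation to a measure $\nu_n$ with $\nu_n(r>2R)\asymp R^{-n'}$. The function $qf$ converges uniformly to some $F$ with $|F|\le C$, $F\le-c$ on $\{r\le R\}$, and $F=0$ on $\{r\ge2R\}$. Therefore
\[ \frac P\vartheta\to\log\int\exp F\diff\nu_n-\int F\diff\nu_n\gtrsim\operatorname{Var}_{\nu_n}F\gtrsim R^{-n'}. \]
As $m^{-p}E_0\vartheta=(p-1)I$, the second claim follows.

Along a sequence $p\uparrow n$, choose $v_p\in\M$ with $\|\nabla(u_\Sigma-v_p)\|_p\le\dist(u_\Sigma,\M)+m^2$. Then $m^{-1}\|\nabla(v_p-B)\|_p\le C$, with $C$ independent of $R$ for $p$ close to $n$. Pass to a subsequence along which the centers of $v_p$ tend to some $b$ or to infinity, and the scales tend to some $\lambda\in[0,\infty]$. By the explicit formula for $\nabla v_p$, a further subsequence of $m^{-1}\nabla v_p$ converges a.e.\ to a multiple $Y$ of one of the fields
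\[ X_{\lambda,b}=\lambda X(\lambda(\cdot-b)),\qquad\frac{x-b}{|x-b|^2},\qquad\frac{x-b}{|x-b|^{2-n'}},\qquad\text{a constant vector.} \]
Fatou's lemma gives $\|Y-X\|_n\le C$. Now $X\sim-x/|x|^2$ at infinity, and $|x|^{-n}$ is integrable neither at infinity nor at zero. So $Y=X_{\lambda,b}$. The same argument shows that $\{(\lambda,b):\|X_{\lambda,b}-X\|_n\le C\}$ is compact in $(0,\infty)\times\R^n$.

On this compact set, $\|X_{\lambda,b}-X\|_{L^n(r<2)}\gtrsim\varpi:=|\lambda-1|+|b|$. On $\Sigma$ we have $X_{\lambda,b}-X_{1,b}=O(\varpi R^{-1-n'})$. By evenness in $b$, we also have $\int_\Sigma|X|^{n-2}X\cdot(X_{1,b}-X)\diff x=O(\varpi^2R^{-2})$. Fatou's lemma and the convexity argument \eqref{tangent} now yield
\[ \liminf m^{-p}\dist(u_\Sigma,\M)^p\ge\lim m^{-p}D_\Sigma+c\varpi^n-C\varpi R^{-n'}. \]
Minimizing over $\varpi$ completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm sharp} and \ref{thm asymp}}\label{sec main}

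We return to the conventions of Section \ref{sec prelim}. Except in Proposition \ref{prop reduction}, we assume that
\begin{equation}\label{normalized}
u=B(1+f),\qquad f\perp\T,\qquad0<E\le(2/3)^p .
\end{equation}
A factor $n^C$ in front of $E^{1+c}$ can then be removed by decreasing $c$.

We first dispose of the large values of $w=1+f$. The $L^p$ Sobolev inequality would lose an exponential factor here, so we use the $L^1$ inequality.

\begin{lemma}\label{lem tail}
We have $P\le\int H\diff\nu+o(1)\W+E^{1+c}$ for a function $H$ with the following properties.
\begin{enumerate}[(a)]
\item $H\le(1+2\sigma)\frac{p(q-1)}2f^2$ if $q|f|\le\sigma$, and $H\le Cpq\,z^{-1/p}f^2$ everywhere.
\item Where $z^{-1/p}\le2$, we have $H\le C_1\vartheta\min(qf,1)^2$ if $f\ge0$, and $H\le\vartheta(\exp(qf)-1-qf)+C\one_{\{f<-1\}}$ if $f\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n'=\frac n{n-1}$ and $\gamma=q/n'=1+q/p'$. Put $\Omega=\{|w|^\gamma>2\}$ and $M=\int(|w|^\gamma-2)_+^{n'}\diff\nu$. On $\Omega$ we have $q|f|\ge\frac12$, so $\mu(\Omega)+\nu(\Omega)\le n^CE$ by \eqref{deficit}.

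Apply $n|\mathbb B|^{1/n}\|F\|_{n'}\le\|\nabla F\|_1$ to $F=(|u|^\gamma-2B^\gamma)_+$. Since $I\le|\mathbb B|$, $B^{q/p'}|\nabla B|=mr^{p'/p}B^q$ and $\gamma m\le np'$, we get
\begin{equation}\label{L1}
M^{1/n'}\le p'\int_\Omega\big(|w|^{q/p'}|e-Z|+2\big)r^{p'/p}\diff\nu .
\end{equation}
Fix $T>2$ with $(1-2/T)^{-2}\le1+\sigma$, and let $\Omega'=\{|w|^\gamma>T\}$. Then $\int_{\Omega'}|w|^q\diff\nu\le(1+\sigma)M$. By \eqref{quadr}, $|e-Z|^p\le2\rho+p$, so $\int_\Omega|e-Z|^pr^{p'}\diff\nu\le n^CE$. By H\"older's inequality, the contribution of $\Omega'$ to the first term in \eqref{L1} is therefore at most $(1+2\sigma)M^{1/p'}E^{1/p}$.

On $\Omega\setminus\Omega'$ we have $|w|^{q/p'}\le T$. We use $r^{p'/p}\le z^{-1/p}$ and, where $|Z|>5$, the bound $|Z|r^{p'/p}\le5+5^{1-p}|Z|^pr^{p'}$ together with $|Z|^p\le W/c_p$. This gives
\[ M^{1/n'}\le(1+2\sigma)M^{1/p'}E^{1/p}+C\int_\Omega z^{-1/p}\diff\nu+o(1)\W . \]
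Recall that $\frac1{n'}-\frac1{p'}=\frac1q$. If $M^{1/q}\le(1+3\sigma)E^{1/p}$, then $M\le E^{1+1/(2N_0)}$, because $1+3\sigma\le(3/2)^{1/(2N_0)}$ and $p/q\le1-1/N_0$. Otherwise the first term on the right can be absorbed. The other terms are at most $n^CE$, so that $M\le1$ and $M\le M^{1/n'}$. In both cases,
\[ \int_\Omega|w|^q\diff\nu\le C_0\int_\Omega z^{-1/p}\diff\nu+o(1)\W+E^{1+c}. \]
By concavity, $P\le\vartheta\int(|w|^q-1-qf)\diff\nu$. So the lemma holds with
\[ H=\vartheta\big(|w|^q\one_{\Omega^c}-1-qf+C_0z^{-1/p}\one_\Omega\big). \]
Properties (a) and (b) follow from Taylor's formula and from $|w|^q\le4$ off $\Omega$.
\end{proof}

Given $z_1\in(0,1)$, let $\ell=\lceil Knz_1\rceil$, where $K=K(N_0)\ge2$ is fixed in the next proof. Let $\Pi$ be the projection onto spherical harmonics of degree at most $\ell$, acting on each sphere. Its kernel with respect to $\diff\theta$ is bounded by $D=\binom{n+\ell}n$. For $f^\sharp=f-\Pi f$ and any radial $\zeta\ge0$, Lemma \ref{lem pointwise}(ii) and \eqref{measures} give
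\begin{equation}\label{high}
pq\int\zeta\,\frac{(f^\sharp)^2}{yz}\diff\nu\le\frac{pq}{n\ell}\int\zeta\,\frac{|\nabla_\theta f|^2}{yz}\diff\nu\le\frac{4n}\ell\int\zeta W\diff\mu .
\end{equation}
The next lemma says that folds do not disturb the spectral gap away from the center.

\begin{lemma}\label{lem outer}
Suppose that $D(1-z_1)^{-n}\le E^{-1/8}$ and that $n$ is large depending also on $z_1$. Then, for radial $\zeta$ with $0\le\zeta\le\one_{\{z\le z_1\}}$,
\[ \int\zeta H\diff\nu\le(1-5\sigma)\int_GW\diff\mu+\sigma\int\zeta W\diff\mu+E^{1+c}. \]
Moreover, $pq\int_{\{z\le z_1\}}f^2\diff\nu\le C\W+E^{1+c}$.
\end{lemma}

\begin{proof}
Let $z_2=E^{1/(8N_0)}$. By \eqref{measures} and \eqref{deficit},
\[ pq\int_{\{z\le z_2\}}z^{-1/p}f^2\diff\nu\le n^Cz_2^{1/2}E\le E^{1+c}. \]
It remains to treat $\mathcal K=\{z_2\le z\le z_1\}$. Put $g=\one_{\mathcal K}\Pi f$. Since $Bf=-\int_r^\infty|\nabla B|\,t\diff r$ on almost every ray, \eqref{measures} gives
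\[ \|g\|_\infty\le Dz_2^{1-N}(1-z_1)^{-n}\int|Z|\diff\mu\le E^{1/4}. \]
Take $V$ from Lemma \ref{lem dual}, so that $\|g\|_{L^2(\nu)}^2=\int fg\diff\nu=\int Q(Z,V)\diff\mu$. We have $\mu(G^c)\le CE$ and $\|1/y\|_{L^{10}(\mu)}\le C$. By H\"older's inequality, the integral over $G^c$ is at most $n^CE^{\frac14+\frac12+\frac25}$. On $G$ we use the Cauchy--Schwarz inequality and Lemma \ref{lem pointwise}(iii). The result is
\begin{equation}\label{low}
\frac{p(q-1)}2\|g\|^2_{L^2(\nu)}\le\frac1{(1+40\sigma)(1-2\sigma)}\int_GW\diff\mu+E^{1+c}.
\end{equation}
On $\mathcal K$ we have $f=g+f^\sharp$ and $q|g|\le\sigma/2$. So $|f|\le2|f^\sharp|$ wherever $q|f|>\sigma$, and Lemma \ref{lem tail}(a) yields
\[ H\le(1+4\sigma)\tfrac{p(q-1)}2g^2+Cpq\,z^{-1/p}(f^\sharp)^2\qquad\text{on }\mathcal K . \]
Here $z^{-1/p}\le2z_1/z$. By \eqref{high}, the last term contributes at most $\frac{8C}K\int\zeta W\diff\mu$. We choose $K\ge8C/\sigma$. Both claims now follow from \eqref{high} and \eqref{low}.
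\end{proof}

We can now prove the coarse estimate.

\begin{proposition}\label{prop coarse}
There is $\kappa=\kappa(N_0)>0$ such that \eqref{normalized} implies $E-P\ge\frac\kappa2E$.
\end{proposition}

\begin{proof}
By Stirling's formula, we can fix $z_1$ so small that $D(1-z_1)^{-n}\le(3/2)^{p/8}$ for large $n$. Then Lemma \ref{lem outer} applies. Let $\chi(z)$ be $0$ for $z\le z_1/2$, $1$ for $z\ge z_1$, and linear in between. Put $\omega=\min(q|f|,1)$ and $\Phi(f)=\vartheta\phi(qf)$, where
\[ \phi(\xi)=\begin{cases}(C_1+1)\min(\xi,1)^2,&\xi\ge0,\\ \xi^2,&-\frac12\le\xi\le0,\\ |\xi|-\frac14,&\xi\le-\frac12.\end{cases} \]
By Lemma \ref{lem tail}(b), on the support of $\chi$ we have
\begin{equation}\label{margin}
H+\tfrac1{10}\vartheta\omega^2\le\Phi(f)+C\one_{\{f<-1\}},
\end{equation}
and $\nu(f<-1)=o(E)$ by \eqref{deficit}. We claim that, for $0<\kappa\le\sigma$,
\begin{equation}\label{calib}
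\Phi-f\Phi'-\Phi't\le\sigma\rho\one_G+(1-\kappa)\rho\one_{G^c}+C(1+\kappa p)\omega^2 .
\end{equation}
Clearly $\Phi-f\Phi'\le C\omega^2$ and $|\Phi'|\le Cp\omega$. If $t\le1/p$, which includes $G$, Lemma \ref{lem pointwise}(i) gives $|\Phi't|\le\sigma\rho+C\omega^2$. If $t>1/p$, then $-\Phi't\le\min(2\omega,1)pt$. For $\omega\le\frac1{32}$ this is at most $\rho/2$. For $\omega>\frac1{32}$ we use
\[ pt\le(1-2\kappa)(\rho+1)+\kappa p(\tfrac12t^2+2)\le(1-\kappa)\rho+1+2\kappa p . \]
This proves \eqref{calib}.

Insert \eqref{calib} into \eqref{star}. Since $\Phi\le Cpqf^2$, the term containing $\chi'$ is $o(E)$ by Lemma \ref{lem outer}. On the support of $\chi$ we have $\diff\mu\le\frac{2\vartheta}{(p-1)z_1}\diff\nu$. So for small $\kappa$ and large $n$, the last term of \eqref{calib} is absorbed by the term $\frac1{10}\vartheta\omega^2$ in \eqref{margin}. Hence
\[ \int\chi H\diff\nu\le\sigma\int_G\chi\rho\diff\mu+(1-\kappa)\int_{G^c}\chi\rho\diff\mu+o(E). \]
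Add Lemma \ref{lem outer} with $\zeta=1-\chi$, and use $W\le\rho$ and Lemma \ref{lem tail}. This gives $P\le(1-\kappa+o(1))E$.
\end{proof}

The next proposition is the passage from the global problem to the local one.

\begin{proposition}\label{prop reduction}
Let $\eps\in(0,\frac12)$, and let $n$ be large depending also on $\eps$. If $u\notin\M\cup\{0\}$ and $\mathcal E(u)\le c_p$, then, after a translation, a dilation and multiplication by a constant, $u$ satisfies \eqref{normalized} with $E\le\eps^p$.
\end{proposition}

\begin{proof}
Define
\[ \mathcal S(u)=\frac{\|\nabla u\|_p^p}{\|u\|_q^p},\qquad\Theta(u)=1-\sup_{v\in\M,\,v>0}\left(\frac{|\int uv^{q-1}\diff x|}{\|u\|_q\|v\|_q^{q-1}}\right)^p . \]
Since $\dist(u,\M)\le\|\nabla u\|_p$, our assumption implies
\begin{equation}\label{almost}
\mathcal S(u)\le(1+2c_p)S<2^{p/n}S .
\end{equation}
If $\Theta(u)<1$, the supremum is attained, because the pairing tends to zero when the center or the scale of $v$ degenerates. After applying the symmetries, the first-order conditions give $u=B(1+f)$ with $f\perp\T$. Then
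\[ \Theta(u)=\frac P{1+P},\qquad\frac{\mathcal S(u)}S-1=\frac{E-P}{1+P}. \]
Let $\Theta_0=(3/5)^p$. If \eqref{almost} holds and $\Theta(u)\le2\Theta_0$, these identities give $E\le(2/3)^p$. Proposition \ref{prop coarse} then yields $2c_p\ge\frac\kappa2\Theta(u)$. As $c_p=o(\Theta_0)$, no function satisfying \eqref{almost} has $\Theta\in[\Theta_0,2\Theta_0]$.

Suppose that $\Theta(u)>2\Theta_0$. Apply Ekeland's principle \cite{Ek} to $\mathcal S$ on the closed set $\{\|\cdot\|_q=1,\ \Theta\ge\Theta_0\}$, starting from $u/\|u\|_q$. The resulting functions $u_j$ satisfy \eqref{almost}, so $\Theta(u_j)>2\Theta_0$ and the constraint on $\Theta$ is inactive. Along a subsequence, therefore,
\[ -\Delta_pu_j-S_\infty|u_j|^{q-2}u_j\to0\quad\text{in }(\dot W^{1,p})',\qquad S_\infty=\lim\mathcal S(u_j)<2^{p/n}S . \]
After translations and dilations, $u_j\rightharpoonup U\ne0$ by \cite{Li,So}, and $\nabla u_j\to\nabla U$ a.e.\ by \cite{BoMu}. Thus $-\Delta_pU=S_\infty|U|^{q-2}U$. Test this equation with $U_\pm$ and apply the Brezis--Lieb lemma \cite{BrLi} to $u_j$ and $\nabla u_j$. The three masses $\|U_+\|_q^q$, $\|U_-\|_q^q$ and $\lim\|u_j-U\|_q^q$ then add up to $1$, and each of them satisfies $SM^{p/q}\le S_\infty M$. So each is zero or larger than $\frac12$. Hence $U$ has one sign and $u_j\to U$ in $L^q$. For $2<p<n$, every positive solution in $\dot W^{1,p}$ of this equation lies in $\M$ \cite{Sc}. With the strong maximum principle we get $U\in\M$, and so $\Theta(u_j)\to0$, a contradiction.

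Thus \eqref{normalized} holds. If $E\ge\eps^p$, compare $u$ with $(1-\tau)B$ for $\tau=\eps/2$. By Lemma \ref{lem pointwise}(v),
\[ \frac{c_p\dist(u,\M)^p}{E_0}\le c_p\int|Z-\tau e|^p\diff\mu\le o(E)+c_p\eps^p=o(E). \]
By Proposition \ref{prop coarse}, this contradicts $\mathcal E(u)\le c_p$.
\end{proof}

From now on $E\le\eps^p$ with $\eps$ small. No constant $C$ or $c$ depends on $\eps$. We measure the folded region by
\[ J=E+\int_Ar^{-2}\rho\diff\mu,\qquad R^{n+p'-2}=L^nJ,\qquad\eta=JR^{2+p'}=L^{-n}R^{n+2p'}, \]
where $L=L(N_0)\ge1$ is fixed in the next proof. On $A$ we have $\rho\le C^p$, so by \eqref{density},
\begin{equation}\label{core}
\int_{A\cap\{r<r_0\}}r^{-2}\rho\diff\mu\le C^nr_0^{\,n+p'-2}\qquad(r_0>0).
\end{equation}
For $r_0=cR$ this is at most $J/2$, so $J\le CE(1+R^{-2})$. Consequently, for small $\eps$,
\begin{equation}\label{R small}
R\le C\eps^{1/(2N_0)}\le1,\qquad\eta\le CR^{p'}E,\qquad E^{1+c}\le JR^{c(n-1)}\le\eta .
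\end{equation}

\begin{proposition}\label{prop fine}
For small $\eps$, one has $P\le(1-3\sigma)\W+C_2\eta$.
\end{proposition}

\begin{proof}
Let $y_1\le\frac14$ be a small constant and $z_1=1-y_1$. Now $\ell\ge n$ and $D\le C^n$. For small $\eps$, Lemma \ref{lem outer} applies and gives $\int_{\{y\ge y_1\}}H\diff\nu\le(1-4\sigma)\W+\eta$.

Let $\chi$ be $1$ for $y\le y_1$, $0$ for $y\ge2y_1$, and linear in between. Its support lies in $\{r\le1\}$. By Lemma \ref{lem tail}(a), it remains to estimate $pq\int\chi f^2\diff\nu$. Write $f=f^\sharp+f_1+f_2$, where
\[ Bf_2=-\int_r^\infty|\nabla B|\,\Pi\big(t\one_{A\cap\{r>R\}}\big)\diff r . \]
By \eqref{high}, $pq\int\chi(f^\sharp)^2\diff\nu\le Cy_1\W$.

On $A$ we have $|t|\le\rho$. Using \eqref{measures} and $y^{-n/p'}\le2^n\max(1,r^{-n})$, we find $|f_2|\le C^nJ\max(r,R)^{2-n}$ for $r\le1$. So by \eqref{density},
\[ pq\int_{\{r\le1\}}f_2^2\diff\nu\le C_3^nJ^2R^{4-n}, \]
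with $C_3\ge1$ independent of $L$. We choose $L=C_3$. Then the right side equals $\eta$.

The radial component of $Z[f_1]$ is $t_1=\Pi(t\one_{A^c\cup\{r\le R\}})$. Identity \eqref{star} involves only radial derivatives, so it applies to $f_1^2$ and gives
\[ \int\chi f_1^2\diff\nu\le2\int\chi|f_1t_1|\diff\mu+\frac Cn\int_{\{y_1\le y\le2y_1\}}f_1^2\diff\nu . \]
Now use Young's inequality, the identity $pq\,\frac{\diff\mu}{\diff\nu}=pp'r^{p'}$, and the fact that $\Pi$ is a contraction in $L^2(\diff\theta)$. The last integral is controlled by Lemma \ref{lem outer} and the bound on $f_2$. We obtain
\[ pq\int\chi f_1^2\diff\nu\le C\int_{A^c\cup\{r\le R\}}\chi\,r^{p'}pt^2\diff\mu+o(1)(\W+\eta). \]
Since $pt^2\le2\rho$, the set $A^c$ contributes at most $Cy_1\W$, and $A\cap\{r\le R\}$ at most $CR^{2+p'}J=C\eta$. Altogether,
\[ \int_{\{y\le y_1\}}H\diff\nu\le(Cy_1+o(1))\W+C\eta, \]
with $C$ independent of $y_1$. We choose $y_1$ with $Cy_1\le\sigma/2$ and apply Lemma \ref{lem tail}.
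\end{proof}

It remains to recover the error $\eta$ from the distance. This is the only place where $p\ge p_n$ is used.

\begin{proposition}\label{prop dist}
Let $p\ge p_n$ and $K_0>0$. If $\eps$ is small and $n$ is large, depending also on $K_0$, then
\[ \frac{c_p\dist(u,\M)^p}{E_0}\le c_p\int|Z|^p\diff\mu+2\sigma\W-K_0\eta . \]
\end{proposition}

\begin{proof}
With large constants $K_1=K_1(N_0)$ and $K_2=K_2(N_0,K_0)$, put
\[ p\beta^2=K_2R^{2+p'},\qquad\tau=K_1\beta^2,\qquad r_0=R^{5/4}. \]
For $r\ge r_0$ we have $p\beta^2(1+r^{-2})\le2K_2R^{1/2}$. By \eqref{R small}, this quantity and $p\tau$ are as small as we wish if $\eps$ is small. Let
\[ F_x(b)=\frac{|\nabla u(x)-(1-\tau)\nabla B(x-b)|^p}{|\nabla B(x)|^p}, \]
and let $\bar F(x)$ be its mean over $|b|=\beta$. Then $\dist(u,\M)^p\le E_0\int\bar F\diff\mu$. Put $\mathcal U=\{r\ge r_0,\ 1\le|Z|\le5\}$. This set contains $A\cap\{r\ge r_0\}$.

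\emph{Step 1: The complement of $\mathcal U$.} Since $(\xi_1+\xi_2)^p\le(1.1\xi_1)^p+(11\xi_2)^p$ for $\xi_i\ge0$, Lemma \ref{lem pointwise}(v) and \eqref{density} give
\[ c_p\int_{\mathcal U^c}\bar F\diff\mu\le o(1)\W+C^nr_0^{\,n+p'}+\frac{11^p}{E_0}\sup_{|b|=\beta}\|\nabla B-(1-\tau)\nabla B(\cdot-b)\|_p^p . \]
The second term is at most $\eta$ for small $\eps$. We have $\|D^2B\|_{\mathrm{op}}\le C|\nabla B|/r$ by Lemma \ref{lem laplace}, and $\int r^{-p}\diff\mu\le n^C$. So the third term is at most
\[ (C\beta)^p=(C^2K_2/p)^{p/2}R^{(3p+p')/2}. \]
The assumption $p\ge p_n$ says precisely that $\frac{3p+p'}2\ge n+2p'$. For large $n$ the prefactor is at most $L^{-n}$. Hence
\begin{equation}\label{step1}
c_p\int_{\mathcal U^c}\bar F\diff\mu\le o(1)\W+2\eta .
\end{equation}

\emph{Step 2: The set $\mathcal U$.} Let $x\in\mathcal U$ and $|b|\le\beta$. We apply Lemma \ref{lem laplace} at the point $x-b$ with $\xi=\nabla u(x)/(1-\tau)$. The vector $V$ of that lemma equals $Z(x)+O(\tau+\beta/r)$. Therefore
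\[ \Delta_bF_x\le Cpnr^{-2}F_x . \]
If moreover $x\in A$ and $r\le c_0$, for a small constant $c_0$, then $|k|\le\frac1{20}$ and $|V-2e|\le\frac1{20}$ in \eqref{laplace}. The bracket there is then at most $-n/2$, so
\[ \Delta_bF_x\le-cpnr^{-2}F_x . \]
The mean $M(\varrho)$ of $F_x$ over $|b|=\varrho$ satisfies the same inequalities, with $\varrho^{1-n}(\varrho^{n-1}M')'$ in place of the Laplacian. In the second case $M$ is decreasing. Integrating twice, we obtain respectively
\[ \bar F\le(1+Cp\beta^2r^{-2})F_x(0)\qquad\text{and}\qquad\bar F\le(1-cp\beta^2r^{-2})F_x(0). \]
Now $F_x(0)=|Z-\tau e|^p$ is at most $(1+2p\tau)|Z|^p$ on $\mathcal U$, and at most $(1-cp\tau)|Z|^p$ on $A$. We choose $K_1$ so large that this last gain dominates the loss on $\{r\ge c_0\}$. Then
\[ \bar F\le\big(1-cp\beta^2(1+r^{-2})\big)|Z|^p\ \text{ on }\mathcal U\cap A,\qquad\bar F\le(1+\sigma)|Z|^p\ \text{ on }\mathcal U\setminus A, \]
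with $c$ independent of $K_2$.

\emph{Step 3: Conclusion.} Recall that $c_p|Z|^p\ge\rho/2$ on $A$, and $c_p|Z|^p\le W$ off $A$. By \eqref{core} and Lemma \ref{lem pointwise}(iv), for small $\eps$,
\[ \int_{\mathcal U\cap A}(1+r^{-2})\rho\diff\mu\ge\tfrac12J-2\W . \]
Since $p\beta^2J=K_2\eta$, Step 2 and \eqref{step1} give
\[ c_p\int\bar F\diff\mu\le c_p\int|Z|^p\diff\mu+(\sigma+Cp\beta^2+o(1))\W-(cK_2-2)\eta . \]
We choose $K_2$ large, then $\eps$ small, and then $n$ large.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm sharp} and \ref{thm asymp}]
Let $\eps$ be small and $n$ large, and suppose that $\mathcal E(u)\le c_p$. By Proposition \ref{prop reduction}, we may assume \eqref{normalized} with $E\le\eps^p$. Since $E=c_p\int|Z|^p\diff\mu+\W$, formula \eqref{deficit} and Proposition \ref{prop fine} give
\begin{equation}\label{final}
\frac{\delta(u)}{E_0}\ge c_p\int|Z|^p\diff\mu+3\sigma\W-C_2\eta .
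\end{equation}

If $p\ge p_n$, we may take $N_0=2$. Proposition \ref{prop dist} with $K_0=C_2+1$ turns \eqref{final} into
\[ \delta(u)\ge c_p\dist(u,\M)^p+E_0\eta . \]
As $\eta>0$, this contradicts $\mathcal E(u)\le c_p$. Together with Theorem \ref{thm strict}, this proves Theorem \ref{thm sharp}.

For general $N_0$, \eqref{R small} gives $C_2\eta\le\eps'E$ with $\eps'=C\eps^{1/(2N_0)}$. If $\eps'\le3\sigma$, then \eqref{final} yields $\delta(u)\ge(1-\eps')c_p\|\nabla(u-B)\|_p^p$. So $(1-\eps')c_p\le\cFZ(n,p)\le c_p$ for large $n$. Since $\eps$ is arbitrary, Theorem \ref{thm asymp} follows.
\end{proof}

\appendix

\section{Some computations}

By \eqref{star} with $\chi=1$ and $\Phi(f)=f^2$, the form $\mathcal Q(f)=\int Q(Z[f])\diff\mu$ can be written as
\begin{equation}\label{form}
\mathcal Q(f)=(p-1)\int f^2\diff\nu+\frac{q-p}n\int\left(yz(\partial_yf)^2+\frac{|\nabla_\theta f|^2}{pp'yz}\right)\diff\nu .
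\end{equation}
Its domain is the closure of $C_c^\infty(\R^n\setminus\{0\})$. Since $\int(yz)^{-1}\diff\nu<\infty$, cutoffs in $s$ show that the domain contains all bounded functions of finite energy. By density it contains all $f$ with $Bf\in\dot W^{1,p}$. The spectrum of $\mathcal Q$ was determined in \cite{Zh}. We repeat the computation to obtain a gap that is uniform in $p$.

\begin{lemma}\label{lem gap}
The space $\T$ is spanned by eigenfunctions of $\mathcal Q$. For $f\perp\T$ in the form domain,
\[ \mathcal Q(f)\ge\big(p-1+\sqrt2(q-p)\big)\int f^2\diff\nu\ge(1+40\sigma)(q-1)\int f^2\diff\nu . \]
\end{lemma}

\begin{proof}
For a spherical harmonic $Y_l$ of degree $l$, let $\alpha_l,\beta_l\ge0$ solve
\[ \alpha_l(\alpha_l+n-N-1)=\beta_l(\beta_l+N-1)=\frac{l(l+n-2)}{pp'} . \]
The substitution $f=y^{\alpha_l}z^{\beta_l}h(y)Y_l$ turns the operator of the second integral in \eqref{form} into the Jacobi operator for the weight $y^{n-N-1+2\alpha_l}z^{N-1+2\beta_l}$, plus the constant $(\alpha_l+\beta_l)(\alpha_l+\beta_l+n-1)$. The Jacobi polynomials thus give a complete system of bounded eigenfunctions of $\mathcal Q$ with finite energy. The eigenvalues are
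\[ p-1+(q-p)\frac{\gamma(\gamma+n-1)}n,\qquad\gamma=\alpha_l+\beta_l+j,\quad j,l\ge0 . \]
We have $\alpha_0=\beta_0=0$, $\alpha_1=1/p$ and $\beta_1=1/p'$, so $\gamma\in\{0,1\}$ corresponds to $\T$. For $l\ge2$ we have $l(l+n-2)\ge2(n-1)$, and hence $\alpha_l\ge\sqrt2\alpha_1$ and $\beta_l\ge\sqrt2\beta_1$. All other eigenvalues therefore have $\gamma\ge\sqrt2$. Finally, $q-p=q/N\ge q/N_0$.
\end{proof}

\begin{lemma}\label{lem laplace}
Let $k=\frac1{p-1}-Np'y$. Then $\|D^2B\|_{\mathrm{op}}\le C|\nabla B|/r$. For $\xi\in\R^n$, put $F=|\xi-\nabla B|^p$ and $V=(\xi-\nabla B)/|\nabla B|$. Where $x\neq0$ and $V\ne0$,
\begin{equation}\label{laplace}
\frac{r^2|V|^2\Delta F}{pF}=\Big[(n-1)\big(1-(1-k)V\cdot e\big)+(p-2)\frac{k^2(V\cdot e)^2+|V_\perp|^2}{|V|^2}+O(1+|V|)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Write $\nabla B=-\varphi e$ with $\varphi=mr^{1/(p-1)}z^N$. Then $r\varphi'=k\varphi$ and $r^2\varphi''=O(\varphi)$. For $Y=\xi+\varphi e=\varphi V$ we get
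\[ DY=\frac\varphi r\big(k\,e\otimes e+\mathrm{Id}-e\otimes e\big),\qquad\Delta Y=\frac\varphi{r^2}\big((n-1)(k-1)+O(1)\big)e . \]
The first formula gives the bound on $D^2B=-DY$. Inserting both into
\[ \Delta|Y|^p=p|Y|^{p-2}\Big(|DY|^2+(p-2)\frac{|(DY)Y|^2}{|Y|^2}+Y\cdot\Delta Y\Big) \]
gives \eqref{laplace}.
\end{proof}

\end{document}
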